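\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\eps}{\varepsilon}

\title[The threshold of the spatial ratchet]{The threshold of Muller's ratchet\\ in the stepping-stone model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 92D15; secondary 60K35, 60J80}
\keywords{Muller's ratchet, stepping-stone model, phase transition, metastability, neighbourhood size}

\begin{document}

\begin{abstract}
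Muller's ratchet is the successive loss of the least loaded classes of an asexual population under irreversible deleterious mutation. Simulations show that a spatially extended population has a critical mutation rate, above which the ratchet turns however large the habitat is. We locate this transition for the classical ratchet on a $d$-dimensional torus of side $L$, with large demes of size $N$, migration probability $m$ and selection coefficient $s$. Under weak selection, and for habitats of polynomial size, the critical mutation rate is asymptotic to $s\log\Lambda$, where $\Lambda=Ns\min\{L,1+\sqrt{m/s}\}^d$. In a large planar habitat with $m\ge s$, the number $\Lambda$ is of the order of the neighbourhood size $Nm$. For fixed $s$ and $m$ we establish both phases on the infinite lattice, in every dimension, with the transition at $(1+o(1))s\log N$. The main tool is an approximate supermartingale which shows that the fittest class is crowded out by its own mutant descendants.
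\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An asexual lineage cannot get rid of a deleterious mutation. In a finite population the class of individuals with the fewest mutations is sooner or later lost by chance, and it never returns. Each such loss is a \emph{click} of \emph{Muller's ratchet} \cite{Muller}. In Haigh's formulation \cite{Haigh}, an individual with $k$ mutations has fitness $(1-s)^k$, and every offspring receives a Poisson number of new mutations with mean $U$. An infinite population settles in the Poisson profile with mean $\theta=U/s$, in which the fittest class has frequency $e^{-\theta}$. The basic question is for which $U$ a finite population can hold on to this class.

\subsubsection*{\bf Well-mixed versus spatially extended populations}
For a well-mixed population of size $N$, heuristic arguments and simulations say that clicks are rare if $Nse^{-\theta}$ is large and frequent if it is small \cite{EPW,Jain,NS,RBW}. This puts the transition at $U\approx s\log(Ns)$, so a sufficiently large population withstands any given mutation rate. The rigorous results concern the diffusion version of the model. It clicks in finite time \cite{AP}, it has a quasi-stationary distribution \cite{MPV}, and its click rate exists \cite{Heinzel}. A small noise expansion for fixed $\theta$ is proved in \cite{HPW}, where the regime $\theta\asymp\log(Ns)$ is discussed under an unproved hypothesis.

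When competition is local, the total population size is no longer the relevant quantity. Subdivided populations were simulated in \cite{CCDG}. Otwinowski and Krug \cite{OK} found numerically, on a one-dimensional lattice, a sharp transition between a halted ratchet and one whose speed stays positive as the habitat grows. They expected a transition in planar habitats as well, and Park, Klatt and Krug \cite{PKK} continued the numerical study in one and two dimensions. Mathematical work on spatial ratchets has been directed at range expansions in one dimension. The model of Foutel-Rodier and Etheridge \cite{FE} was generalised and constructed by Madeira, Ortgiese and Penington, who also proved a law of large numbers and analysed the limiting equations \cite{MOP1,MOP2,MOP3}. These results do not determine which mutation rates a population of finite density can tolerate, or how the answer depends on deme size, migration and dimension. This is the problem we treat.

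\subsubsection*{\bf Overview of the results}
We run Haigh's dynamics in the stepping-stone model with large demes of size $N$. Theorem~\ref{th:weak} says that under weak selection the transition lies at $U\sim s\log\Lambda$, where $\Lambda/s$ is the number of individuals within the distance that a lineage travels in $1/s$ generations. In large habitats with $m\ge s$ the critical mutation rate is thus asymptotic to
\[
s\log\big(N\sqrt{ms}\big)\quad(d=1),\qquad s\log(Nm)\quad(d=2),\qquad s\log\big(Nm^{d/2}s^{1-d/2}\big)\quad(d\ge3).
\]
Below this rate the first click takes a superpolynomial time. Above it, clicks come at a positive fraction of the neutral rate. Theorem~\ref{th:inf} treats fixed $s$ and $m$, with no restriction on the habitat size or the time horizon. For large demes it proves, in every dimension, the dichotomy observed in \cite{OK}.

The fittest class is not autonomous. Its growth rate is set by the local mean fitness, which depends on all other classes, so a direct comparison with a two-type system does not give the threshold. We use instead that the unknown mean fitness cancels in \emph{ratios} of generating functions. Without noise and space this is the classical way to solve the model \cite{Haigh,EPW}; the ratio of the two best classes is also used heuristically in \cite{HPW}. Our main step, Proposition~\ref{prop:key}, extends the cancellation to classes which are so rare that noise dominates them. It adapts the log-Laplace equation of branching process theory to multinomial sampling.

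\section{Model and main results}

\subsection{The stepping-stone ratchet and its threshold under weak selection}
Fix $d\ge1$. The habitat $\T$ is the torus $(\Z/L\Z)^d$, or $\Z^d$ if $L=\infty$. Its points are called \emph{demes}, and $|x-y|$ is the graph distance. For $0<m\le\frac12$, let $P$ be the symmetric transition kernel of the walk which stays put with probability $1-m$ and otherwise moves by one of the $2d$ unit vectors, chosen uniformly. For $s\in(0,1)$ and $U\ge0$ we put
\[
a:=1-s,\qquad\theta:=U/s.
\]

\begin{definition}\label{def:model}
In generation $t\in\N_0$, deme $x$ contains $N$ individuals with \emph{loads} $k_t(x,1),\dots,k_t(x,N)\in\N_0$. Given the past $\mathcal F_t$, the individuals of generation $t+1$ are produced independently. An individual in deme $x$ picks a deme $y$ with probability $P(x,y)$. It then picks a parent $i$ in $y$ with probability proportional to $a^{k_t(y,i)}$. Its load is that of the parent plus an independent Poisson$(U)$ variable. Unless stated otherwise, all loads in generation $0$ are zero.
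\end{definition}

For $L=1$ this is Haigh's model. The least load in deme $x$ and the least load overall are
\[
K_t(x):=\min_i k_t(x,i),\qquad K_t:=\min_x K_t(x).
\]
On a finite torus, $K_t$ counts the clicks up to time $t$.

Let $s,m,U$ and $L<\infty$ depend on $N$, and define
\begin{equation}\label{def:Lambda}
R:=\min\big\{L,\,1+\sqrt{m/s}\big\},\qquad\Lambda:=NsR^d,\qquad\omega:=\min\big\{1/s,\ N(m+s),\ \Lambda\big\}.
\end{equation}
Writing $b_N\gg b_N'$ for $b_N/b_N'\to\infty$, we assume that, as $N\to\infty$,
\begin{equation}\label{regime}
\Lambda\to\infty,\qquad\log(NL/s)=O(\log\Lambda),\qquad\log\omega\gg\log\log\Lambda.
\end{equation}
Thus selection is weak, genetic drift within a deme is weak, and the habitat has polynomial size. Condition \eqref{regime} holds, for instance, if $1/s$, $Nm$ and $\Lambda$ grow like positive powers of $N$, and $L$ grows at most like a power of $N$.

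\begin{theorem}\label{th:weak}
Assume \eqref{regime}, and let $\theta/\log\Lambda\to\vartheta\in[0,\infty)$.
\begin{enumerate}[label=\alph*)]
\item If $\vartheta<1$, there is $c>0$ such that
\[
\P\big(K_t=0\text{ for all }t\le\exp(\omega^c)\big)\to1\quad\text{as }N\to\infty.
\]
\item If $\vartheta>1$, there are $\beta>0$ and $t_1<\infty$ such that, for every $n\in\N$,
\[
\P\big(K_{\lfloor nt_1/s\rfloor}\ge n\beta\log\Lambda\big)\to1\quad\text{as }N\to\infty.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
a) The time $\exp(\omega^c)$ in part a) exceeds every power of $NL/s$. In the time allowed in part b), a neutral lineage would collect about $nt_1\vartheta\log\Lambda$ mutations, so the bound there has the best possible order.

b) The following picture explains $\Lambda$. A family of mutation-free individuals that persists for a time of order $1/s$ has about $1/s$ members. These come with about $e^\theta/s$ mutant relatives, all of which live within distance about $R$. There is room for them only if $e^\theta/s\le NR^d$, that is, if $\theta\le\log\Lambda$.

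c) Take $m=\frac12$, $s=N^{-1/2}$ and $L=N$. The critical value of $\theta/\log N$ is then $\frac34$, $1$ and $\frac54$ for $d=1,2,3$. By the case $L=1$ of the theorem, it is $\frac12$ for an isolated deme, and $d+\frac12$ for a well-mixed population of the same total size. For $d=3$ the fittest class can therefore persist with far less than one member per deme.
\end{remark}

\subsection{The two phases in an unbounded habitat}
We now keep $s$ and $m$ fixed, so that $\Lambda$ is of order $N$. Here the habitat size and the time may tend to infinity before $N$ does.

\begin{theorem}\label{th:inf}
Fix $d$, $s$, $m$ and $\eps\in(0,1)$. There are $N_0$ and $c>0$ such that the following holds for all $N\ge N_0$.
\begin{enumerate}[label=\alph*)]
\item Let $U\le(1-\eps)s\log N$. On $\Z^d$,
\[
\inf_{t\ge0}\P(K_t(0)=0)\ge1-\eps.
\]
On the torus there is $c_N>0$ such that, with probability tending to $1$ as $L\to\infty$, no click occurs before time $\exp(c_NL^d)$.
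\item Let $U\ge(1+\eps)s\log N$. For every $L\le\infty$ and every deme $x$,
\[
\liminf_{t\to\infty}K_t(x)/t\ge cU\quad\text{almost surely.}
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Both theorems locate the transition to first order. They do not assert that there is a single critical point for given $N$. We do not treat the infinite lattice, or the limit $t\to\infty$, when $s\to0$. The simulations in \cite{OK} have one individual per site, and our results say nothing about the scaling $U\approx s^2$ or the directed percolation exponents reported there.
\end{remark}

\subsection{Generating functions}
For a function $f$ on $\N_0$ let
\[
X_t(x,f):=\frac1N\sum_if(k_t(x,i)),\qquad\mu_t(x,f):=\E[X_t(x,f)\mid\mathcal F_{t-1}].
\]
Given $\mathcal F_{t-1}$, the loads in deme $x$ are i.i.d.\ with law $\mu_t(x,\cdot)$. For $f(k)=\xi^k$ with $\xi\ge0$ we denote these two quantities by $G_t(x,\xi)$ and $g_t(x,\xi)$. Then $G_t(x,0)$ is the frequency of the mutation-free class, and $W_t(x):=G_t(x,a)$ is the mean fitness. We omit $x$ when we mean a function on $\T$, and write $\langle\cdot,\cdot\rangle$ for the scalar product of such functions. Definition~\ref{def:model} gives
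\begin{equation}\label{rec}
g_{t+1}(\xi)=e^{-U(1-\xi)}\,P\big[G_t(a\xi)/W_t\big].
\end{equation}
We will repeatedly use that weighting a distribution by $a^k$ lowers the mean of every increasing function of $k$.

\section{Proof of Theorem \ref{th:weak}}

\subsection{Scales and random walk estimates}
Throughout this section $N$ is large and $\ell:=\log\Lambda$. The constants $c,C>0$ do not depend on $N$ and may change from line to line. By \eqref{regime},
\[
N,\ L,\ 1/s\le\Lambda^C,\qquad\ell=\omega^{o(1)},\qquad U=O(s\ell),\qquad s\ell^k\to0\ \text{ for every }k.
\]
An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability at most $\exp(-\omega^c)$. Since $\omega^c\gg\ell^2$, this property is preserved under intersections of $\Lambda^C$ events.

We cut time into \emph{periods} of $\tau$ generations, and we also need a shorter time $h$:
\[
\tau:=\Big\lceil\frac{\sqrt{\log\ell\,\log\omega}}{s\ell}\Big\rceil,\qquad h:=\Big\lfloor\frac1{s\ell^2}\Big\rfloor.
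\]
Then $\log\ell\ll s\ell\tau\ll\log\omega\le\ell$. In particular,
\begin{equation}\label{scales}
1/\ell\ll s\tau\ll1,\qquad h\ll\tau,\qquad e^{Cs\ell\tau}=\omega^{o(1)},\qquad\ell^{\,C/(s\tau)}=\Lambda^{o(1)}.
\end{equation}
The third relation says that errors are amplified only mildly within a period. The fourth says that we can afford to lose a power of $\ell$ in each period.

We also cut space into \emph{cells}. Let $r:=\lfloor R/\ell^3\rfloor$. If $r\le1$, the cells are the single demes. Otherwise we partition $\Z/L\Z$ into intervals with lengths in $[r,2r]$ and take products. A cell contains between $(R/2\ell^3)^d$ and $R^d$ demes, and at most $\ell^C$ cells lie within distance $\ell^2R$ of a given one.

Uniformly in $L$, $m$ and $t$,
\begin{equation}\label{heat}
P^t(x,y)\le C\big(L^{-d}+(1+mt)^{-d/2}\big),\qquad\|P^t(x,\cdot)-P^t(x',\cdot)\|_1\le\frac{C|x-x'|}{\sqrt{1+mt}}.
\end{equation}
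For $m=\frac12$ these bounds are standard. The first follows by Fourier inversion, and the second by projection from $\Z^d$, see \cite[Section 2.4]{LL}. They extend to all $m$ because $t$ steps of $P$ amount to a Binomial$(t,2m)$ number of steps of the walk with $m=\frac12$.

\begin{lemma}\label{lem:rw}
\begin{enumerate}[label=\alph*)]
\item $\sigma^2:=N^{-1}\sum_{t=0}^\tau\sum_yP^t(x,y)^2\le C\ell/\omega$.
\item $\sum_{y:\,|y-x|>\ell^2R}P^\tau(x,y)\le e^{-c\ell^2}$.
\item If $x,x'$ lie in the same cell and $f:\T\to[0,1]$, then
\[
|P^hf(x)-P^hf(x')|\le C\ell^{-2}\qquad\text{and}\qquad P^hf(x')\ge\tfrac14P^hf(x)-e^{-c\ell^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
a) We use $\sum_yP^t(x,y)^2\le\max_yP^t(x,y)$, the first bound in \eqref{heat}, and $\tau\le1/s$. The term $L^{-d}$ contributes at most $C/\Lambda$. The sum $\sum_{t\le\tau}(1+mt)^{-d/2}$ is at most $C\ell/(m+s)$ if $m\le s$ or $d\ge2$. If $m>s$ and $d=1$, it is at most $C/\sqrt{ms}\le C/(sR)$.

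b) If $R=L$, the sum is empty. Otherwise $m\tau\le R^2$, and Bernstein's inequality applies.

c) We may assume $e:=x'-x\ne0$. Then $r\ge2$ and $|e|\le C\sqrt{mh}/\ell^2$, so \eqref{heat} gives the first bound.

For the second bound we extract a Bernoulli part, as in \cite{Mineka}. Let $n:=\lfloor\ell^2\rfloor$, $\pi:=P^{\lfloor h/n\rfloor}(0,\cdot)$ and $\nu:=\min\{\pi,\pi(\cdot+e)\}$. By \eqref{heat}, $\nu$ has mass $|\nu|\ge\frac12$. Moreover $\pi\ge\nu*\frac12(\delta_0+\delta_e)$. Hence the displacement in $h$ steps can be written as $D+Be$, where $J$ is Binomial$(n,|\nu|)$ and, given $(D,J)$, the variable $B$ is Binomial$(J,\frac12)$. For $(J+1)/5\le j\le J$ we have $\binom J{j-1}\ge\frac14\binom Jj$. Therefore
\[
P^hf(x')=\E f(x+D+(B+1)e)\ge\tfrac14\,\E\big[f(x+D+Be);\,B\ge(J+1)/5\big].
\]
Finally, $\P(B<(J+1)/5)\le e^{-cn}$.
\end{proof}

\subsection{Predicting the mean fitness over one period}
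Fix a constant $A$. A configuration is \emph{$A$-regular} if the mean load in every deme is at most $A\ell$ and no load exceeds $\omega^{1/10}$. In Lemmas~\ref{lem:pred} and~\ref{lem:lln} and in Proposition~\ref{prop:key}, the process starts from an $A$-regular configuration. All estimates are uniform in that configuration, with constants that may depend on $A$.

Let $\bar G_t$ be the solution of the noiseless recursion,
\[
\bar G_0=G_0,\qquad\bar G_{t+1}(\xi)=e^{-U(1-\xi)}P\big[\bar G_t(a\xi)/\bar W_t\big],\qquad\bar W_t:=\bar G_t(a).
\]
A prime denotes the derivative in $\xi$. The mean loads satisfy $\bar G_{t+1}'(1)\le U+P\bar G_t'(1)$. Hence
\begin{equation}\label{detbound}
0\le\bar G_t'(\xi)\le C\ell,\qquad1-Cs\ell\le\bar W_t\le1\qquad(t\le\tau,\ \xi\in[0,1]).
\end{equation}
Put
\[
\Delta_t:=\sup_{x\in\T,\ \xi\in[0,1]}|G_t'(x,\xi)-\bar G_t'(x,\xi)|,\qquad\varsigma:=\min\{t:\Delta_t>\omega^{-1/5}\}.
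\]
Since $G_t(1)=\bar G_t(1)=1$, we have $|G_t(\xi)-\bar G_t(\xi)|\le(1-\xi)\Delta_t$. In particular,
\begin{equation}\label{Wpred}
W_t/\bar W_t=1+O(s\omega^{-1/5})\qquad\text{for }t<\varsigma,\ t\le\tau.
\end{equation}

\begin{lemma}\label{lem:pred}
\begin{enumerate}[label=\alph*)]
\item W.o.p.\ $\varsigma>\tau$.
\item W.o.p.\ no load at time $\tau$ exceeds $\omega^{1/10}$.
\item Let $f:\N_0\to[0,1]$ and $h<t\le\tau$. W.o.p.\ $|\mu_t(x,f)-\mu_t(x',f)|\le\frac14$ whenever $x$ and $x'$ lie in the same cell.
\end{enumerate}
\end{lemma}

\begin{proof}
a) We have $g_{t+1}(2)\le e^UPG_t(2)$, so $\E G_t(x,2)\le e^{U\tau}2^{\omega^{1/10}}$ for $t\le\tau$. Let $\rho$ be the first time at which some load exceeds $2\omega^{1/10}$. By Markov's inequality, $\rho>\tau$ w.o.p.

Differentiating \eqref{rec} gives
\[
g_{t+1}'(\xi)=e^{-U(1-\xi)}P\big[\big(UG_t(a\xi)+aG_t'(a\xi)\big)/W_t\big],
\]
and the same relation holds for $\bar G$. Let $D_t:=G_t'-\bar G_t'$ and $\zeta_t:=G_t'-g_t'$. We subtract the two relations and use \eqref{detbound} and $|W_t-\bar W_t|\le s\Delta_t$. As long as $\Delta_t\le1$, this gives
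\[
D_{t+1}(\xi)=PD_t(a\xi)+\zeta_{t+1}(\xi)+O(s\ell\Delta_t).
\]
Consequently, if $\Delta_j\le1$ for all $j<t$,
\begin{equation}\label{duhamel}
|D_t(\xi)|\le|M_t(\xi)|+Cs\ell\sum_{j<t}\Delta_j,\qquad M_t(\xi):=\sum_{j=1}^tP^{t-j}\zeta_j(a^{t-j}\xi).
\end{equation}

Fix $t,x,\xi$, and let $M$ be $M_t(x,\xi)$ with the sum restricted to $j\le\rho$. Then $M$ is a weighted sum of martingale differences, one for each individual $(j,y,i)$. The weights are $P^{t-j}(x,y)/N$, and their squares sum to at most $\sigma^2$. Each difference $Y$ is the centred version of a variable lying between $0$ and $2\omega^{1/10}$ plus a Poisson$(U)$ variable. Its conditional moment generating function therefore obeys $\E e^{vY}\le\exp(Cv^2\omega^{1/5})$ for $|v|\le\omega^{-1/10}$. It follows that $\E\exp(\pm M/(\sigma\omega^{1/10}))\le C$. Since $\sigma\omega^{1/10}\le\omega^{-2/5+o(1)}$, we get $|M|\le\frac12\omega^{-1/4}$ w.o.p.

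On $\{\rho>\tau\}$ the map $\xi\mapsto M_t(x,\xi)$ has Lipschitz constant at most $C\tau\omega^{1/5}$. A union bound over $t$, $x$ and a grid of $\Lambda^C$ values of $\xi$ shows that w.o.p.\ $|M_t(x,\xi)|\le\omega^{-1/4}$ for all $t\le\tau$, $x\in\T$ and $\xi\in[0,1]$. Now \eqref{duhamel}, Gronwall's inequality and \eqref{scales} give $\Delta_t\le\omega^{-1/4}e^{Cs\ell\tau}\le\omega^{-1/5}$.

b) For $t<\min\{\varsigma,\tau\}$, \eqref{rec} gives $g_{t+1}(a^{-t-1})\le e^{Cs\ell}PG_t(a^{-t})$. Hence $\E[G_\tau(x,a^{-\tau});\varsigma\ge\tau]\le\omega^{o(1)}$. A load above $\omega^{1/10}$ in deme $x$ forces $G_\tau(x,a^{-\tau})\ge N^{-1}\exp(\omega^{1/10}/\ell)$. Markov's inequality and part a) give the claim.

c) For $j<\min\{\varsigma,\tau\}$ we have $W_j\ge1-Cs\ell$. Selection and mutation then change the load distribution of a deme by $O(s\ell)$ in total variation, so $\mu_{j+1}(f)=PX_j(f)+O(s\ell)$. On $\{\varsigma>\tau\}$ it follows that
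\[
\mu_t(f)=P^h\mu_{t-h}(f)+\sum_{j=t-h}^{t-1}P^{t-j}\big(X_j(f)-\mu_j(f)\big)+O(1/\ell).
\]
By Azuma's inequality and Lemma~\ref{lem:rw} a), w.o.p.\ the sum has absolute value at most $\frac1{10}$ in every deme. By Lemma~\ref{lem:rw} c), the first term varies by $o(1)$ on a cell.
\end{proof}

\subsection{Metastability of the Poisson profile: Proof of Theorem \ref{th:weak}.a)}
Let $\vartheta<1$ and put
\[
\alpha:=\frac{1-\vartheta}{d+4}\le\frac15,\qquad\kappa:=\lfloor\omega^{-\alpha}/s\rfloor\le\tau.
\]
The fittest class may be absent from most demes, so we observe it through the local average $P^\kappa$. For a function $\varphi\ge0$ on $\T$, define backwards in time
\[
\psi_\tau:=\varphi,\qquad\psi_t:=e^{-U}\,\bar W_t^{-1}\,P\psi_{t+1}.
\]
By \eqref{detbound}, $\psi_t=e^{O(s\ell)}P\psi_{t+1}$ pointwise. Therefore
\begin{equation}\label{psi}
\|\psi_t\|_\infty\le\omega^{o(1)}\|\varphi\|_\infty,\qquad\|\psi_t\|_1\ge\omega^{-o(1)}\|\varphi\|_1,\qquad\psi_0=(1+O(\ell\omega^{-\alpha}))P^\kappa\psi_\kappa.
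\end{equation}
For $\xi\in[0,1]$ we write $\xi_t:=a^{\tau-t}\xi$, so that $U\sum_{t=1}^\tau\xi_t=\theta(1-a^\tau)\xi$. The recursion for $\bar G$ and the symmetry of $P$ give
\begin{equation}\label{dual}
\langle\varphi,\bar G_\tau(\xi)\rangle=e^{\theta(1-a^\tau)\xi}\,\langle\psi_0,G_0(a^\tau\xi)\rangle.
\end{equation}
The next lemma provides relative accuracy down to frequencies slightly above $1/\Lambda$.

\begin{lemma}\label{lem:lln}
For each $x\in\T$ and $\xi\in[0,1]$, w.o.p.
\[
|P^\kappa G_\tau(x,\xi)-P^\kappa\bar G_\tau(x,\xi)|\le C\omega^{-\alpha}P^\kappa\bar G_\tau(x,\xi)+\omega^{(d+2)\alpha}/\Lambda.
\]
\end{lemma}

\begin{proof}
Take $\varphi=P^\kappa(x,\cdot)$ and let
\[
S_t:=\exp\Big(U\sum_{j=t+1}^\tau\xi_j\Big)\langle\psi_t,G_t(\xi_t)\rangle.
\]
Then $S_\tau=P^\kappa G_\tau(x,\xi)$ and $S_0=P^\kappa\bar G_\tau(x,\xi)$. By \eqref{rec} and \eqref{Wpred}, on $\{t<\varsigma\}$ we have $\E[S_{t+1}\mid\mathcal F_t]=(1+O(\omega^{-\alpha}/\tau))S_t$.

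By \eqref{heat}, $\|\varphi\|_\infty\le C\omega^{d\alpha/2}R^{-d}$. Given $\mathcal F_t$, the variable $S_{t+1}$ is thus a sum of independent terms with values in $[0,b]$, where $b:=\omega^{d\alpha}/(\Lambda\tau)$. Let $v_*:=\omega^{-\alpha}/(b\tau)$. For $|v|\le2v_*$ and $y\in[0,b]$ we have $e^{vy}\le1+(v+v^2b)y$. Hence, on $\{t<\varsigma\}$,
\[
\E[e^{vS_{t+1}}\mid\mathcal F_t]\le\exp\big((v+C|v|\omega^{-\alpha}/\tau)S_t\big).
\]
We apply this $\tau$ times, starting from $v=\pm v_*$. The coefficient stays in $[-2v_*,2v_*]$, and we obtain
\[
\E[e^{\pm v_*S_\tau};\varsigma\ge\tau]\le\exp\big(v_*(\pm1+C\omega^{-\alpha})S_0\big).
\]
By Markov's inequality and Lemma~\ref{lem:pred} a), w.o.p.\ $|S_\tau-S_0|\le C\omega^{-\alpha}S_0+\omega^\alpha/v_*$. This is the assertion.
\end{proof}

We now start from the mutation-free configuration. Define
\[
\Gamma_j(\xi):=P^\kappa G_{j\tau}(\xi),\qquad H_j(\xi):=e^{\theta(1-\xi)}\Gamma_j(\xi),\qquad J:=\lceil3\ell/(s\tau)\rceil=o(\ell^2),
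\]
and let $\Xi:=\{0\}\cup\{a^{i\tau}:0\le i\le J\}$. We call a period \emph{successful} if, for the process restarted at its beginning, the events of Lemma~\ref{lem:pred} a), b) occur, and so do those of Lemma~\ref{lem:lln} for all $x\in\T$ and $\xi\in\Xi$. Here we take $A=2$. We claim that if the first $j$ periods are successful, then

\smallskip
(I$_j$)\quad the configuration at time $j\tau$ is $2$-regular, and $H_j(0)\ge\frac12$, $H_j(a^\tau)\ge\frac12$ on $\T$.
\smallskip

This claim implies the theorem. Indeed, given that the earlier periods were successful, the next one then fails with probability at most $\exp(-\omega^c)$. So with probability tending to $1$ the first $\lceil\exp(\omega^{c/2})\rceil$ periods are successful, and $H_j(0)>0$ means that $K_{j\tau}=0$.

Clearly (I$_0$) holds. Suppose that the first $j$ periods are successful and that (I$_i$) holds for all $i<j$.

\smallskip
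\emph{1) The bounds on $H_j$.} For $i<j$ let $Q_i(x,\cdot)$ be the function $\psi_\kappa$ that belongs to $\varphi=P^\kappa(x,\cdot)$ and to the period starting at $i\tau$. This kernel is nonnegative and does not depend on $\xi$. Lemma~\ref{lem:lln}, \eqref{dual} and \eqref{psi} give, for $\xi\in\Xi$,
\[
\Gamma_{i+1}(\xi)=(1+O(\ell\omega^{-\alpha}))\,e^{\theta(1-a^\tau)\xi}\,Q_i\Gamma_i(a^\tau\xi)+O(\omega^{(d+2)\alpha}/\Lambda).
\]
Since $\Gamma_i(a^\tau\xi)\ge\Gamma_i(0)\ge\frac12e^{-\theta}$, the first term is at least $\omega^{-o(1)}e^{-\theta}$. Moreover $e^\theta/\Lambda\le\omega^{-(d+4)\alpha+o(1)}$, because $\omega\le\Lambda$. The second term can thus be absorbed in the relative error, and
\[
H_{i+1}(\xi)=(1+O(\ell\omega^{-\alpha}))\,Q_iH_i(a^\tau\xi).
\]
Let $n:=\min\{j,J\}$ and $Q:=Q_{j-1}\cdots Q_{j-n}$. As $J\ell\omega^{-\alpha}\to0$, we obtain, uniformly in $j$,
\begin{equation}\label{iter}
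H_j(\xi)=(1+o(1))\,QH_{j-n}(a^{n\tau}\xi),\qquad\xi\in\{0,a^\tau,1\}.
\end{equation}

Suppose $n=J$. Then $\xi':=a^{n\tau}\xi\le\Lambda^{-3}$. We have $\Gamma_{j-n}(0)\le\Gamma_{j-n}(\xi')\le\Gamma_{j-n}(0)+\xi'$ and $\Gamma_{j-n}(0)\ge1/(2\Lambda)$. Hence $H_{j-n}(\xi')=(1+o(1))H_{j-n}(0)$. The three quantities in \eqref{iter} therefore agree up to factors $1+o(1)$. Since $H_j(1)=1$, they all equal $1+o(1)$.

Suppose $n=j$. The function $H_0(\xi)=e^{\theta(1-\xi)}$ decreases in $\xi$, so \eqref{iter} gives $H_j(\xi)\ge(1-o(1))H_j(1)=1-o(1)$. In both cases the bounds in (I$_j$) follow.

\smallskip
\emph{2) Regularity.} Consider the period starting at $(j-1)\tau$. Take $\varphi=\delta_x$ and let $F(\xi):=\langle\psi_0,G_{(j-1)\tau}(\xi)\rangle$. By \eqref{psi}, $F(\xi)=(1+o(1))\langle\psi_\kappa,\Gamma_{j-1}(\xi)\rangle$. So (I$_{j-1}$) yields $F(1)/F(a^\tau)\le3e^{\theta s\tau}$. We take the logarithmic derivative of \eqref{dual} at $\xi=1$ and use the convexity of $v\mapsto\log F(e^v)$:
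\[
\bar G_\tau'(x,1)=\theta(1-a^\tau)+\frac{a^\tau F'(a^\tau)}{F(a^\tau)}\le\theta s\tau+\frac{\log(F(1)/F(a^\tau))}{s\tau}\le\theta+o(\ell).
\]
As the period is successful, the mean load in $x$ at time $j\tau$ differs from this by at most $\omega^{-1/5}$, and no load exceeds $\omega^{1/10}$. This proves (I$_j$), and with it Theorem~\ref{th:weak}.a). \qed

\subsection{Crowding by mutant descendants: Proof of Theorem \ref{th:weak}.b)}
Let $\vartheta>1$. We first choose $t_0$ large, and then $z,\beta\in(0,1)$ small, such that
\begin{equation}\label{eta}
\eta:=\vartheta(1-e^{-t_0})-t_0(\vartheta z+\beta)-1>0.
\end{equation}
Put $k_*:=\lfloor\beta\ell\rfloor$ and, for $\xi\in(0,1]$,
\[
\chi(k):=z^k\mathbf 1_{\{k\le k_*\}},\qquad f_\xi(k):=\xi^{(k-k_*)^+}.
\]
Note that $f_\xi=1$ on the support of $\chi$. We have $\chi(k+i)\le z^i\chi(k)$, $f_\xi(k+i)\ge\xi^if_\xi(k)$ and $a^kf_\xi(k)\ge a^{k_*}f_{a\xi}(k)$. In place of \eqref{rec} we therefore get
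\begin{equation}\label{ineq}
\mu_{t+1}(\chi)\le e^{-U(1-z)}P\big[X_t(\chi)/W_t\big],\qquad\mu_{t+1}(f_\xi)\ge a^{k_*}e^{-U(1-\xi)}P\big[X_t(f_{a\xi})/W_t\big].
\end{equation}
With $B$ running through the cells, define
\[
Z_t(B):=N\sum_{x\in B}X_t(x,\chi),\qquad Y_t(B,\xi):=N\sum_{x\in B}X_t(x,f_\xi),\qquad\Psi_t(\xi):=\sum_B\frac{Z_t(B)}{Y_t(B,\xi)+1/s}.
\]
Thus $\Psi_t$ measures the lightly loaded individuals against their local competitors. The mean fitness does not appear in the following estimate.

\begin{proposition}\label{prop:key}
Uniformly in $\xi\in(0,1]$,
\[
\E\,\Psi_\tau(\xi)\le\ell^C\gamma(\xi)\,\Psi_0(a^\tau\xi)+e^{-c\ell^2},\qquad\text{where }\gamma(\xi):=a^{-k_*\tau}\exp\big(Uz\tau-\theta(1-a^\tau)\xi\big).
\]
\end{proposition}

\begin{proof}
Fix a cell $B$ and $\lambda\in(0,s]$. As before, $\xi_t=a^{\tau-t}\xi$.

\smallskip
\emph{1) A backward equation.} We define deterministic functions on $\T$ by
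\[
u_\tau:=\lambda\mathbf 1_B,\qquad u_t:=w_t\,P\big[1-e^{-u_{t+1}}\big],\qquad w_t:=e^{-s}a^{k_*}e^{-U(1-\xi_{t+1})}/\bar W_t.
\]
By \eqref{detbound}, $|\log w_t|\le C_0s\ell$ for some $C_0\ge1$. Since $1-e^{-u}\le ue^{-u/3}$ on $[0,1]$, backward induction gives
\begin{equation}\label{ubound}
0\le u_t\le3C_0s\ell,\qquad\text{and hence}\qquad u_t=e^{O(s\ell)}Pu_{t+1}.
\end{equation}
In particular, $u_t=(1+o(1))P^hu_{t+h}$ for $t\le\tau-h$. By Lemma~\ref{lem:rw} c),
\begin{equation}\label{harnack}
u_t(x')\ge\tfrac15u_t(x)-e^{-c\ell^2}\qquad\text{if }t\le\tau-h\text{ and }x,x'\text{ lie in the same cell.}
\end{equation}

\smallskip
\emph{2) An approximate supermartingale.} Let
\[
V_t:=N\langle u_t,X_t(\chi)\rangle,\qquad S_t:=N\langle u_t,X_t(f_{\xi_t})\rangle.
\]
Let $\varsigma'$ be the minimum of $\varsigma$ and the first $t\in[h,\tau)$ for which $\mu_{t+1}(f_{\xi_{t+1}})$ varies by more than $\frac14$ on some cell. This is a stopping time, and $\varsigma'\ge\tau$ w.o.p.\ by Lemma~\ref{lem:pred}. We claim that for $t<\tau$, on $\{t<\varsigma'\}$,
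\begin{equation}\label{super}
\E[V_{t+1}e^{-S_{t+1}}\mid\mathcal F_t]\le e^{\delta_t}\gamma_t\,V_te^{-S_t}+e^{-\ell^2},\qquad\gamma_t:=e^{2s}a^{-k_*}e^{U(z-\xi_{t+1})}.
\end{equation}
Here $\delta_t:=s$ if $h\le t<\tau-h$, and $\delta_t:=3C_0s\ell$ otherwise.

Abbreviate $u=u_{t+1}$, $f=f_{\xi_{t+1}}$ and $\mu=\mu_{t+1}$. By \eqref{Wpred} we have $e^{-s}\le\bar W_t/W_t\le e^s$. So \eqref{ineq} and the definition of $u_t$ give
\begin{equation}\label{two}
N\langle1-e^{-u},\mu(f)\rangle\ge S_t,\qquad N\langle1-e^{-u},\mu(\chi)\rangle\le\gamma_tV_t.
\end{equation}
The individuals are conditionally independent, and $e^{-uf}\le1-(1-e^{-u})f$ by convexity. Hence
\begin{equation}\label{laplace}
\E[e^{-S_{t+1}}\mid\mathcal F_t]\le\exp\big(-N\langle1-e^{-u},\mu(f)\rangle\big)\le e^{-S_t}.
\end{equation}
Using independence again, and that $f=1$ on the support of $\chi$, we get
\[
\frac{\E[V_{t+1}e^{-S_{t+1}}\mid\mathcal F_t]}{\E[e^{-S_{t+1}}\mid\mathcal F_t]}=N\sum_x\frac{u(x)e^{-u(x)}\mu(x,\chi)}{\mu(x,e^{-u(x)f})}\le N\sum_x\big(1-e^{-u(x)}\big)\mu(x,\chi)\,e^{u(x)(\mu(x,f)-1/2)}.
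\]
The last step uses Jensen's inequality in the denominator and $ue^{-u/2}\le1-e^{-u}$. If $u(x)(\mu(x,f)-\frac12)\le\delta_t$ for all $x$, then \eqref{super} follows from \eqref{two} and \eqref{laplace}.

Otherwise \eqref{ubound} forces $h\le t<\tau-h$, and there is a deme $x$ with $u(x)>s$ and $\mu(x,f)>\frac12$. On the whole cell of $x$ we then have $u\ge s/6$ by \eqref{harnack}, and $\mu(f)\ge\frac14$ because $t<\varsigma'$. The first inequality in \eqref{laplace} gives $\E[e^{-S_{t+1}}\mid\mathcal F_t]\le\exp(-c\Lambda\ell^{-3d})$. Since $V_{t+1}\le NL^d$, the left-hand side of \eqref{super} is at most $e^{-\ell^2}$. This proves \eqref{super}.

We have $\sum_t\delta_t=o(1)$ and $\prod_t\gamma_t=(1+o(1))\gamma(\xi)$, and all partial products are at most $\omega^{o(1)}$. Iterating \eqref{super}, and using $V_\tau\le NL^d$ on $\{\varsigma'<\tau\}$, we arrive at
\begin{equation}\label{oneper}
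\E\big[\lambda Z_\tau(B)e^{-\lambda Y_\tau(B,\xi)}\big]\le2\gamma(\xi)\,V_0e^{-S_0}+e^{-c\ell^2}.
\end{equation}

\smallskip
\emph{3) The initial term.} For a cell $B'$ let $u^*:=\max_{B'}u_0$. Fix a sufficiently small $c_0>0$. The cells with $u^*\le e^{-c_0\ell^2}$ contribute at most $e^{-c\ell^2}$ to $V_0$ in total. Every other cell lies within distance $\ell^2R$ of $B$, by Lemma~\ref{lem:rw} b) and the bound $u_0\le\omega^{o(1)}P^\tau\mathbf 1_B$. On such a cell $u_0\ge u^*/6$ by \eqref{harnack}. Its contribution to $V_0e^{-S_0}$ is therefore at most
\[
Z_0(B')\,u^*e^{-u^*Y_0(B',a^\tau\xi)/6}\le C\ell\,\frac{Z_0(B')}{Y_0(B',a^\tau\xi)+1/s}.
\]
Here we used $ye^{-y/6}\le6$ and $u^*/s\le3C_0\ell$.

\smallskip
\emph{4) Summation.} Let $0\le Y\le NL^d$. One of the numbers $\lambda=2^{-i}s$, $0\le i\le C\ell$, satisfies $\lambda\le1/(Y+1/s)<2\lambda$. For this $\lambda$ we have $1/(Y+1/s)\le2e\lambda e^{-\lambda Y}$. We sum \eqref{oneper} over these $\lambda$ and over all cells $B$. Each cell $B'$ is within distance $\ell^2R$ of at most $\ell^C$ cells $B$, and the proposition follows.
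\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{th:weak}.b)]
Let $I:=\lceil t_0/(s\tau)\rceil$ and $T:=I\tau$, so that $sT\to t_0$. Let $Z_t:=\sum_BZ_t(B)$. Denote by $\mathcal R_t$ the event that no load exceeds $A\ell$ up to time $t$. On this event all configurations up to time $t$ are $A$-regular.

We apply Proposition~\ref{prop:key} to the $I$ periods, from the last to the first, with $\xi=1,a^\tau,a^{2\tau},\dots$. By \eqref{scales} and \eqref{eta},
\[
\ell^{CI}\prod_{i<I}\gamma(a^{i\tau})=\ell^{CI}a^{-k_*T}\exp\big(UzT-\theta(1-a^T)\big)=\Lambda^{-1-\eta+o(1)},
\]
and the partial products are at most $\Lambda^C$. For every initial configuration we thus get
\[
\E[\Psi_T(1);\mathcal R_T]\le\Lambda^{-1-\eta+o(1)}\,\Psi_0(a^T)+e^{-c\ell^2}.
\]
Now $\Psi_0(a^T)\le sZ_0$. Also $\Psi_T(1)\ge Z_T/(2NR^d)$, because a cell holds at most $NR^d$ individuals and $1/s\le NR^d$. Since $NsR^d=\Lambda$,
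\begin{equation}\label{contract}
\E[Z_T;\mathcal R_T]\le\Lambda^{-\eta/2}Z_0+e^{-c\ell^2}.
\end{equation}

We have $Z_0\le NL^d\le\Lambda^C$, while $K_t\le k_*$ implies $Z_t\ge z^{k_*}\ge\Lambda^{-C}$. Iterating \eqref{contract}, we find $n_0\in\N$, not depending on $A$, such that
\[
\P(K_{n_0T}\le k_*,\ \mathcal R_{n_0T})\to0,
\]
uniformly in the initial configuration. The dynamics does not change when the same number is subtracted from all loads. We may therefore subtract $k_*+1$ at time $n_0T$ and repeat the argument. For each $n$ and $A$ this gives
\[
\P\big(K_{nn_0T}<n(k_*+1),\ \mathcal R_{nn_0T}\big)\to0.
\]

Finally, the mutation-free start gives $\E G_t(x,2)\le e^{Ut}$, so that $\P(\mathcal R_t^c)\le tNL^de^{Ut}2^{-A\ell}$. For $t=nn_0T$ this tends to $0$ if $A=A(n)$ is large enough. Since $K_t$ is nondecreasing, the assertion holds with $t_1:=2n_0t_0$.
\end{proof}

\section{Proof of Theorem \ref{th:inf}}

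In an unbounded habitat the loads of neighbouring demes can differ by arbitrary amounts, so regularity is not available. It is replaced by an inequality which holds from every initial configuration.

\subsection{A ratio inequality: Proof of Theorem \ref{th:inf}.b)}

\begin{lemma}\label{lem:ratio}
For all parameter values, every initial configuration, $z\in(0,1)$, $t\ge0$ and $T\ge1$,
\[
\E\,G_{t+T}(x,z)\le(2d+1)^Te^{-\theta(1-a^T)(1-z)}\min\Big\{1,\ N\sup_y\E\,G_t(y,z)\Big\}.
\]
\end{lemma}

\begin{proof}
Let $k_1,\dots,k_N$ be i.i.d.\ with generating function $g$, and let $\xi\in(0,1]$. The function $\phi(k):=\E[N/(\xi^k+\sum_{i\ge2}\xi^{k_i})]$ is increasing, and $\E[\xi^{k_1}\phi(k_1)]=1$ by symmetry. The function $z^k$ is decreasing. Chebyshev's association inequality, applied under the law of $k_1$ weighted by $\xi^{k_1}$, gives
\[
\E\Big[\frac{\sum_i(z\xi)^{k_i}}{\sum_i\xi^{k_i}}\Big]=\E\big[\xi^{k_1}z^{k_1}\phi(k_1)\big]\le\frac{g(z\xi)}{g(\xi)}.
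\]
Put $\xi_j:=a^{T-j}$ and $\varrho_j:=G_{t+j}(z\xi_j)/G_{t+j}(\xi_j)$. A ratio of two sums with the same nonnegative weights is at most the largest ratio of corresponding terms. So the last display and \eqref{rec} yield
\[
\E[\varrho_{j+1}(x)\mid\mathcal F_{t+j}]\le e^{-U(1-z)\xi_{j+1}}\sum_{y:\,|y-x|\le1}\varrho_j(y).
\]
We iterate this $T$ times and note that $\varrho_T=G_{t+T}(z)$. Finally, $\varrho_0(y)$ is a weighted average of the numbers $z^{k_t(y,i)}$, so it is at most $\min\{1,NG_t(y,z)\}$.
\end{proof}

Let $\theta\ge(1+\eps)\log N$. Choose $T$ and $z$ with $(1-a^T)(1-z)>1/(1+\eps)$. There is $c'>0$ such that, for large $N$,
\[
N(2d+1)^Te^{-\theta(1-a^T)(1-z)}\le e^{-c'\theta}.
\]
Lemma~\ref{lem:ratio} then gives $\E G_t(x,z)\le e^{-c'\theta\lfloor t/T\rfloor}$. Hence, for every $L\le\infty$,
\[
\P(K_t(x)\le k)\le Nz^{-k}e^{-c'\theta\lfloor t/T\rfloor}.
\]
By the Borel--Cantelli lemma, $\liminf_tK_t(x)/t\ge c'\theta/(T\log(1/z))$ almost surely. This proves Theorem~\ref{th:inf}.b). \qed

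\subsection{Spread of the fittest class within a block}
From now on $\theta\le(1-\eps)\log N$, and the habitat is $\Z^d$. All error terms refer to $N\to\infty$ and are uniform in $\theta$ and in the initial configuration. We put
\[
\ell:=\log N,\qquad T_0:=\lceil2s^{-1}\log\ell\rceil,\qquad T:=\lceil(\log\ell)^3\rceil,\qquad p_t:=e^\theta G_t(0).
\]
Then $\theta a^{T_0}\to0$. Lemma~\ref{lem:ratio} with $z=a$ and Markov's inequality provide a constant $C_1$ such that, from any initial configuration,
\begin{equation}\label{calm}
\P\big(W_t(y)>\ell^{C_1}e^{-U}\big)\le1/\ell\qquad\text{for all }t\ge T_0\text{ and all }y.
\end{equation}
The rate function of the walk $P$ vanishes quadratically at the origin. By the local form of Cram\'er's theorem we can thus fix $v\in(0,s/8]$ so small that, for large $N$ and each unit vector $e$,
\begin{equation}\label{cramer}
P^{T-2T_0}(0,\lfloor vT\rfloor e)\ge2\exp(-vT).
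\end{equation}

A configuration is called \emph{good at $x$} if the process started from it satisfies
\begin{enumerate}[label=(G\arabic*)]
\item $p_0(x)\ge\exp(-vT)$;
\item the event $\mathcal C(x):=\{W_t(y)\le\ell^{C_1}e^{-U}\text{ for all }t<T,\ |y-x|\le T\}$ has probability at least $1-\ell^{-1/4}$.
\end{enumerate}
This depends only on the demes within distance $2T$ of $x$. We have $T(2T+1)^d/\ell\le\ell^{-1/2}$. So \eqref{calm}, the Markov property and Markov's inequality show that, from any initial configuration,
\begin{equation}\label{G2}
\P(\text{the configuration at time }t\text{ violates (G2) at }x)\le\ell^{-1/4}\qquad(t\ge T_0).
\end{equation}

\begin{proposition}\label{prop:block}
\begin{enumerate}[label=\alph*)]
\item Start from the mutation-free configuration. With probability $1-o(1)$, we have $p_t(x)>0$ for all $t\le T_0$, and the configuration at time $T_0$ is good at $x$.
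\item Start from a configuration that is good at $x$. With probability $1-o(1)$, we have $p_t(x)>0$ for all $t\le T$, and the configuration at time $T$ is good at $x+\lfloor vT\rfloor e$ for all $2d$ unit vectors $e$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $x=0$. In view of \eqref{G2}, only the statements about $p_t$ need a proof.

We call $(y,t)$ \emph{accurate} if $|G_t(y,\xi)-g_t(y,\xi)|\le N^{-\eps/6}g_t(y,\xi)$ for all $\xi\in\{0,1,a,\dots,a^{T_0}\}$. Since $g_t(y,\xi)\ge g_t(y,0)$, the Chernoff bound shows that the following holds with probability $1-o(1)$:
\begin{equation}\label{acc}
\text{every }(y,t)\text{ with }1\le t\le T,\ |y|\le T\text{ and }g_t(y,0)\ge N^{-1+\eps/2}\text{ is accurate.}
\end{equation}
We work on this event.

Let $1\le n\le\min\{t,T_0\}$, and suppose that all $(y',t')$ with $t-n<t'<t$ and $|y'-y|\le t-t'$ are accurate. Iterating \eqref{rec} gives
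\begin{equation}\label{cone}
g_t(y,\xi)=(1+o(1))\,e^{\theta(1-a^n)\xi}F(\xi)\qquad\text{for }\xi\in\{0,a,1\},
\end{equation}
where $F(\xi)=\sum_{y'}\Phi(y')G_{t-n}(y',a^n\xi)$. The weights $\Phi(y')\ge0$ are random, but they do not depend on $\xi$.

\smallskip
a) For $n=t\le T_0$ the function $F$ is constant. Since $g_t(y,1)=1$, \eqref{cone} gives $g_t(y,0)\ge(1-o(1))e^{-\theta}$. By \eqref{acc} and induction on $t$, all $(y,t)$ with $1\le t\le T_0$ and $|y|\le T-t$ are accurate and satisfy $p_t(y)\ge\frac12$.

\smallskip
b) By (G2) we may also assume that $\mathcal C(0)$ occurs. We first derive a crude bound. By \eqref{rec},
\begin{equation}\label{prec}
e^\theta g_{t+1}(0)=e^{-U}P[p_t/W_t].
\end{equation}
We have $P(y,y')\ge m/(2d)$ for $|y-y'|\le1$. Induction on $t$ shows that all $(y,t)$ with $1\le t\le T$ and $|y|\le t$ are accurate and satisfy
\begin{equation}\label{crude}
p_t(y)\ge\exp(-vT)\Big(\frac m{4d\,\ell^{C_1}}\Big)^t.
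\end{equation}
Indeed, the right-hand side is $N^{-o(1)}$ and $e^{-\theta}\ge N^{-1+\eps}$, so \eqref{acc} applies at each step.

Next we improve the bound on the mean fitness. Let $t\le T$ and $|y|\le t-2T_0$. Then \eqref{cone} holds with $n=T_0$, also with $G_t$ in place of $g_t$. The choices $\xi=1$ and $\xi=0$ give $F(1)=(1+o(1))e^{-\theta}$ and $F(0)=(1+o(1))e^{-\theta}p_t(y)$. By convexity, $F(a)\le aF(1)+sF(0)$. Therefore
\[
W_t(y)\le(1+o(1))\,e^{-U}\big(a+sp_t(y)\big).
\]
Inserting this into \eqref{prec} yields an inequality of Fisher--KPP type. For $2T_0\le t<T$ and $|y|\le t+1-2T_0$,
\begin{equation}\label{kpp}
p_{t+1}(y)\ge(1-o(1))\sum_{|y'|\le t-2T_0}P(y,y')\,\frac{p_t(y')}{a+sp_t(y')}.
\end{equation}

We compare $p_t$ with
\[
q_t(y):=\exp\big(-2vT+b(t-2T_0)\big)\,P^{t-2T_0}(0,y),\qquad b:=\frac{2vT-\log2}{T-2T_0}.
\]
Then $q_t\le\frac12$ for $2T_0\le t\le T$, and $b\to2v\le s/4$. Since $T_0\log\ell=o(T)$, \eqref{crude} gives $p_{2T_0}\ge q_{2T_0}$. The map $p\mapsto p/(a+sp)$ is increasing, and on $[0,\frac12]$ it is at least $e^{s/2}p$. Hence \eqref{kpp} propagates the inequality $p_t\ge q_t$ up to $t=T$. Finally $q_T=\frac12P^{T-2T_0}(0,\cdot)$, so \eqref{cramer} gives (G1) at the required points.
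\end{proof}

\subsection{From blocks to percolation: Proof of Theorem \ref{th:inf}.a)}
We use the block construction of Bramson and Durrett \cite{BD}, together with two standard facts.

The first is the theorem of Liggett, Schonmann and Stacey \cite{LSS}. Consider a $\{0,1\}$-valued field on a graph of bounded degree, in which each variable is independent of the family of its non-neighbours. If all marginals are close enough to $1$, in terms of the degree bound and a given $p<1$, then the field dominates the i.i.d.\ field with density $p$.

The second concerns independent oriented site percolation with edges $(i,j)\to(i\pm1,j+1)$ and density $p$ close to $1$. It follows from the contour argument, see \cite{Durrett,DS}. On $\Z\times\N_0$, each site is reached by an open path from level $0$ with probability at least $1-\eps$. On $\{1,\dots,M\}\times\N_0$, some open path leads from level $0$ to level $\lceil e^{cM}\rceil$ with probability tending to $1$ as $M\to\infty$.

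Let $n:=\lfloor vT\rfloor$. On $\Z^d$ put $x_i:=(in,0,\dots,0)$ for $i\in\Z$. On a large torus let $x_1,\dots,x_M$, with $M=\lfloor L/n\rfloor^d$, be a path with steps of length $n$ that visits each point of $\{0,n,\dots,(\lfloor L/n\rfloor-1)n\}^d$ once. Proposition~\ref{prop:block} involves only demes within distance $4T$ of $x$, so it also holds on the torus when $L$ is large.

Let $t_j:=T_0+jT$. We declare $(i,j)$ \emph{open} if either the configuration at time $t_j$ is not good at $x_i$, or it is good there and the event of Proposition~\ref{prop:block} b) occurs for $x_i$ during $[t_j,t_{j+1}]$. For $j=0$ we require in addition that the configuration at time $t_0$ be good at $x_i$. If an open path from level $0$ reaches $(i,j)$, then the configuration at time $t_j$ is good at $x_i$, and $K_t(x_i)=0$ for all $t\in[t_j,t_{j+1}]$.

We construct the process from independent random variables attached to the individuals. For $j\ge1$, the earlier levels are $\mathcal F_{t_j}$-measurable. Given $\mathcal F_{t_j}$, the site $(i,j)$ is open with probability $1-o(1)$, and its state depends only on the variables within distance $5T$ of $x_i$. For $j=0$ the same is true without conditioning. The dependency graph of a level thus has a degree bounded in terms of $v$ and $d$.

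We apply the first fact level by level. For $N\ge N_0$ it shows that the open sites dominate independent percolation with $p$ as close to $1$ as we wish. The second fact then gives the assertion on the torus. On $\Z^d$, together with translation invariance, it gives $\P(K_t(0)=0)\ge1-\eps$ for all $t\ge T_0$. The times $t<T_0$ are covered by Proposition~\ref{prop:block} a). \qed

\end{document}
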